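# Conditional post-selection intervals of finite expected length, with application to the lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** The confidence intervals of Lee, Sun, Sun and Taylor have exact coverage conditional on the model selected by the lasso, but their expected length is typically infinite. We show that this can be repaired without changing the selection rule, the target or the conditioning event. For every design in general position, we construct nonrandomized intervals with conditional coverage between $1-\alpha$ and $1-\alpha+\varepsilon$ whose length has finite mean and variance. We determine the optimal order of the expected length, in $\varepsilon$ and in the signal size. For almost every design we also determine the optimal tail of the length. For an arbitrary finite union of polyhedra, we give a necessary and sufficient condition for finite expected length to be attainable.

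## 1. Introduction

A regression analysis often uses the same data twice, first to choose predictors and then to assess them. One way to account for the first step is to require that each confidence interval have its nominal coverage conditional on the chosen model. Lee, Sun, Sun and Taylor (2016) showed how to do this exactly when the lasso makes the choice.

Their intervals can be very long. Kivaranovic and Leeb (2021) proved that the expected length is always infinite if one conditions on the model and the signs of the coefficients. They found that it is typically infinite even if one conditions on the model alone. The known remedies change the problem: they randomize the selection, split the sample or give up coverage conditional on the model. This paper shows that, for the lasso, none of these changes is needed.

We work in the original setting. The response is

$$y\sim N(\mu,\sigma^2I_n),$$

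with $\mu\in\mathbb R^n$ arbitrary and $\sigma$ known. The design $X\in\mathbb R^{n\times p}$ is fixed, and its columns $X_1,\dots,X_p$ are in general position. This means that no affine subspace of dimension $j<\min(n,p)$ contains more than $j+1$ of the points $\pm X_l$, antipodal pairs excluded. For fixed $\lambda>0$, the minimizer of

$$\tfrac12\|y-X\beta\|^2+\lambda\|\beta\|_1$$

is then unique [Tibshirani (2013)]. Let $\hat M$ be its support and $\hat s$ the signs of its nonzero entries. As in Berk et al. (2013), the targets in a model $M$ are the coordinates of $\beta^M=(X_M^TX_M)^{-1}X_M^T\mu$.

## 2. Coverage and length after selection

Fix a nonempty model $M$ that is selected with positive probability, and put $E=\{y:\hat M=M\}$. We consider any target

$$\theta=\eta^T\mu,\qquad \eta=X_M\gamma\ne0 .$$

The coefficient $\beta_j^M$ corresponds to $\gamma=(X_M^TX_M)^{-1}e_j$. After rescaling, we may assume $\sigma=1$ and $\|\eta\|=1$.

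Fix $0<\alpha<1$. A confidence set $C$ may be randomized and need not be an interval. We require only joint measurability, and write $|C|$ for its Lebesgue measure. We call $C$ *valid* if

$$\mathbb P_\mu(\eta^T\mu\in C\mid E)\ge1-\alpha\qquad\text{for all }\mu .$$

It is *$\varepsilon$-exact* if, in addition, this probability never exceeds $1-\alpha+\varepsilon$. We compare such sets in two ways.

1. *Expected length.* By Fubini's theorem [Pratt (1961)],
$$\mathbb E_\mu[|C|1_E]=\int\mathbb P_\mu(\theta'\in C,\ y\in E)\,d\theta'. \tag{2.1}$$
Dividing by $\mathbb P_\mu(E)$ gives the conditional expected length. Summing over models gives the unconditional one.

2. *Tail of the length.* This is the rate at which $\mathbb P_\mu(|C|>t\mid E)$ decays as $t\to\infty$.

The benchmark is the *polyhedral interval*. Write $y=z+x\eta$ with $z\perp\eta$, and put $T(z)=\{x':z+x'\eta\in E\}$. Let $F_\theta^T$ be the distribution function of $N(\theta,1)$ truncated to $T$, and define

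$$C^{\rm poly}_\alpha(y)=\{\theta':\alpha/2\le F_{\theta'}^{T(z)}(x)\le1-\alpha/2\}.$$

If $E$ is a finite union of polyhedra, this is an interval with conditional coverage exactly $1-\alpha$ [Lee et al. (2016), Theorems 5.3 and 6.1]. By Kivaranovic and Leeb (2021), its expected length is infinite when

$$T(z)\text{ is nonempty and bounded on at least one side, for a set of }z\text{ of positive measure.} \tag{2.2}$$

Its length then has a tail of order $1/t$.

## 3. Outline of the approach

We run the polyhedral method at level $\alpha-\varepsilon$ and spend the remaining $\varepsilon$ on a convex confidence region for the whole vector $\mu$. The interval we report is the intersection of the polyhedral interval with the projection of that region. For the lasso, Section 6 proves the following.

- For every design, the interval is $\varepsilon$-exact, and its length has tail $O(t^{-3})$.
- Under (2.2), the smallest worst-case value of $\mathbb E_\mu[|C|1_E]$ over $\|\mu\|\le H$, among all $\varepsilon$-exact sets, has order
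$$\log\log(1/\varepsilon)+\chi\log H .$$
Here $\chi\in\{0,1\}$ is determined by the feasible sign vectors, and $\chi=0$ if $X$ has full column rank. Our interval attains this order.
- For almost every design and every model with $|M|<\operatorname{rank}X$, the best possible tail is $t^{-(2m+1)}$ for an explicit integer $m\ge1$. Our interval attains it. If $X$ has full column rank, then $m=1$.

The reason is a symmetry. When $y$ lies within $1/t$ of a facet on which an active coefficient vanishes, the polyhedral method cannot exclude a mean at distance $t$ beyond that facet. But $E=-E$, so such a mean makes the opposite signs more likely, by a factor $e^{ct^2}$. To offset this, the mean must also have a component of order $t^2$ along the inactive variables. That component would push $y$ to within $t^{-2}$ of a second facet. Being this close to both facets has probability of order $t^{-3}$.

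Section 4 describes the geometry of the lasso event. Section 5 constructs the interval for any union of polyhedra and decides when its expected length is finite.

### 3.1. Related work

Fithian, Sun and Taylor (2014) proved that a version of the polyhedral interval is optimal among unbiased intervals. Unbiasedness forces exact coverage, which is the one property we relax. Le Duy and Takeuchi (2021) compute the polyhedral interval without enumerating signs. Liu, Markovic and Tibshirani (2018) shorten it by changing the conditioning event or the target.

Randomized selection [Tian and Taylor (2018)] gives intervals of bounded length [Kivaranovic and Leeb (2024)], but it selects a different model. Hybrid intervals [Andrews, Kitagawa and McCloskey (2024), McCloskey (2024)] and locally simultaneous intervals [Zrnic and Fithian (2024)] keep the selection rule, but their guarantee is unconditional. We borrow from the hybrid method the idea of spending a little error probability on a conservative region, which goes back at least to Berger and Boos (1994). Our region must be valid conditionally. Neufeld, Perry and Witten (2026) review the area.

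The closest lower bounds concern inference on the largest of several normal observations, where the selection event is convex. Hoff and Tokdar (2025) used completeness to show that exact coverage forces infinite expected length in that problem. Our Theorem 6.3(ii) is a quantitative version of their argument. Qu et al. (2026, Proposition 1) proved a $c/t$ tail bound for every valid set in the same problem, and Theorem 5.6(ii) extends it to unions of polyhedra. They also obtain finite expected length from suitable auxiliary data, using the fact that two simultaneous near-ties are rare. We exploit the same kind of rarity with no auxiliary data.

## 4. The lasso and its selection event

The event $E$ and the statistic $\eta^Ty$ depend only on the projection of $y$ onto the column space of $X$. We identify this space with $\mathbb R^d$, where $d=\operatorname{rank}X$. Our interval ignores the orthogonal component of $y$. In the lower bounds we hold the mean of that component fixed, so that it acts as randomization.

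Let $k=|M|$ and $G=X_M^TX_M$. Let $V$ be the column space of $X_M$ and $W=V^\perp\subset\mathbb R^d$, and write $y=v+w$ accordingly. For $l\notin M$, write

$$X_l=X_M\rho_l+\tilde X_l,\qquad \tilde X_l\in W .$$

For $s\in\{-1,1\}^k$, define

$$\Gamma_s=\{X_Mb:s_ib_i>0\text{ for all }i\},\qquad Q_s=\lambda X_MG^{-1}s+\Gamma_s,$$

$$K_s=\{w\in W:|\rho_l^Ts+\tilde X_l^Tw/\lambda|<1\text{ for all }l\notin M\}.$$

Let $\mathcal S=\{s:K_s\neq\emptyset\}$ be the set of *feasible* signs, and put $P_s=Q_s+K_s$.

**Lemma 4.1.** *Up to a null set, $E$ is the disjoint union of the open polyhedra $P_s$, $s\in\mathcal S$. Moreover:*

*(a) $\mathcal S=-\mathcal S$, $P_{-s}=-P_s$, and each $K_s$ is bounded.*

*(b) For $s\in\mathcal S$, the constraints that are tight at any point of $\bar K_s$ have linearly independent normals.*

*Proof.* Lemma 4.1 of Lee et al. (2016) says that $\{\hat M=M,\hat s=s\}$ is, up to a null set, the event that $G^{-1}(X_M^Ty-\lambda s)$ has signs $s$ and $w\in K_s$. This is $P_s$. The pieces are disjoint because the lasso solution is unique. Part (a) follows from the definitions, since the $\tilde X_l$ span $W$.

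For (b), let $w\in\bar K_s$ and $\varrho=\lambda X_MG^{-1}s+w$. The vectors $s_iX_i$, $i\in M$, and the suitably signed columns of the tight constraints all have inner product $\lambda$ with $\varrho$. They therefore lie in a hyperplane of $\mathbb R^d$ that misses the origin. By general position they are affinely independent, and hence linearly independent. Projecting onto $W$ gives (b). $\square$

From now on we identify $E$ with $\bigcup_{s\in\mathcal S}P_s$. The $i$th facet of $Q_s$ has outward unit normal $n_{s,i}$, a positive multiple of $-s_iX_MG^{-1}e_i$. Thus

$$\eta^Tn_{s,i}\ne0\quad\text{if and only if}\quad i\in J:=\{i:\gamma_i\ne0\}.$$

The facets of $K_s$ have normals in $W$, which are orthogonal to $\eta$.

Two numbers will govern the length. The first is $\chi$. We set $\chi=0$ if $\mathcal S$ is closed under changing the sign of any one coordinate in $J$, and $\chi=1$ otherwise.

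For the second, suppose $k<d$. For $a\in W$, put

$$h_s(a)=\sup_{w\in K_s}a^Tw,\qquad h(a)=\max_{s\in\mathcal S}h_s(a).$$

Call $a\ne0$ *leading* for $s$ if $h_s(a)=h(a)$, and *strictly leading* if no other sign vector attains this maximum. Let $\mathcal N_s^q$ be the set of nonnegative combinations of the outward normals of at most $q$ facets of $K_s$ that have a common point. It is a closed cone, and $\mathcal N_s^0=\{0\}$. Define

$$m=\min\{q:\text{ some }\mathcal N_s^q\text{ contains a vector that is leading for }s\}.$$

Then $1\le m\le d-k$. Geometrically, $m$ is the smallest codimension of a face of some $K_s$ that lies on the boundary of the convex hull of $\bigcup_sK_s$. We call $M$ *untied* if some $\mathcal N_s^m$ contains a vector that is strictly leading for $s$. Proposition 6.5 shows that this holds for almost every design.

## 5. Polyhedral conditioning sets

In this section $E\subset\mathbb R^d$ is any disjoint union of $N$ nonempty open polyhedra, and $\eta$ is any unit vector. Each piece is written without redundant constraints as

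$$P=\{y:a_l^Ty<b_l\text{ for all }l\},\qquad\|a_l\|=1 .$$

For $y\in P$, define the slacks $\delta_l(y)=b_l-a_l^Ty$, and put

$$r(y)=1\wedge\min_l\delta_l(y),\qquad \delta_\eta(y)=1\wedge\min_{l:\,a_l^T\eta\ne0}\delta_l(y).$$

The letters $A$ and $c$ denote positive constants that may change from line to line. They may depend on $E$, $\eta$ and $\alpha$, and for the lasso on $X$, $\lambda$ and $M$. They depend on $\mu$ or $\varepsilon$ only where we say so.

Slacks with linearly independent normals have a bounded joint density. Hence, for any $q$ such slacks and all $\mu$,

$$\mathbb P_\mu(0<\delta_l(y)\le t_l,\ l=1,\dots,q)\le A\,t_1\cdots t_q. \tag{5.1}$$

For a candidate mean $\mu'$, write $\Delta=\mu'-y$ and

$$D(u)=\tfrac12\|y-\mu'\|^2-\tfrac12\|u-\mu'\|^2=\Delta^T(u-y)-\tfrac12\|u-y\|^2 .$$

This is the log ratio of the $N(\mu',I)$ density at $u$ to the density at the observed point. We will reject $\mu'$ if it makes some other point of $E$ far more likely than $y$.

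### 5.1. A single polyhedron

Let $f(y)=\sup_{u\in P}D(u)=\frac12\|y-\mu'\|^2-\frac12\operatorname{dist}(\mu',P)^2$. The first lemma is a standard concentration bound for log-concave densities; see Fradelizi, Madiman and Wang (2016) for sharp versions.

**Lemma 5.1.** *For every $\mu'$ and $c_0>0$, we have $\mathbb P_{\mu'}(f(y)>c_0\mid P)\le2^de^{-c_0/2}$.*

*Proof.* Let $u^*$ be the point of $\bar P$ nearest to $\mu'$. The map $y\mapsto(y+u^*)/2$ sends $P$ into itself. Since $f$ is convex and $f(u^*)=0$, we have $f((y+u^*)/2)\le f(y)/2$. Therefore $\int_Pe^{-f/2}\le2^d\int_Pe^{-f}$. The conditional density of $y$ is proportional to $e^{-f}$, so $\mathbb E_{\mu'}[e^{f/2}\mid P]\le2^d$. Now apply Markov's inequality. $\square$

The next lemma says that a mean which passes this test can be far from $y$ only along the normals of nearby facets.

**Lemma 5.2.** *If $y\in P$ and $f(y)\le c_0$, then*

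$$\Delta=\zeta+\sum_l\nu_la_l,\qquad\|\zeta\|\le\sqrt{2c_0},\qquad0\le\nu_l\le c_0/\delta_l(y).$$

*The facets with $\nu_l>0$ have a common point and linearly independent normals.*

*Proof.* The vector $\mu'-u^*$ lies in the normal cone of $\bar P$ at $u^*$. By Carathéodory's theorem, it equals $\sum_l\nu_la_l$ for some $\nu_l\ge0$ supported on linearly independent constraints that are tight at $u^*$. With $\zeta=u^*-y$, expanding the square gives

$$f(y)=\tfrac12\|\zeta\|^2+\sum_l\nu_l\delta_l(y).$$

Every term on the right is nonnegative, and so is at most $c_0$. $\square$

### 5.2. A union of polyhedra

Fix $0<\varepsilon\le\alpha/2$. Put $\pi_d=\mathbb P(\|N(0,I_d)\|\le1)$ and

$$c_0=2\log(2^{d+1}/\varepsilon),\qquad c_1=c_0+\log\{2N/(\varepsilon\pi_d)\}.$$

For $y$ in the piece $P$, let $\mathcal R(y)$ be the set of all $\mu'$ such that

$$D(u)\le c_0\qquad\text{for all }u\in P, \tag{5.2}$$

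$$D(u)\le c_1+d\log(1/r(u))\qquad\text{for all }u\in E. \tag{5.3}$$

Each inequality is linear in $\mu'$. Thus $\mathcal R(y)$ is closed and convex, and it is bounded by Lemma 5.2. Our interval is

$$C_\varepsilon(y)=C^{\rm poly}_{\alpha-\varepsilon}(y)\cap\{\eta^T\mu':\mu'\in\mathcal R(y)\}. \tag{5.4}$$

**Theorem 5.3.** *For every $\mu$, we have $\mathbb P_\mu(\mu\in\mathcal R(y)\mid E)\ge1-\varepsilon$. Consequently $C_\varepsilon$ is $\varepsilon$-exact.*

*Proof.* Take $\mu'=\mu$. By Lemma 5.1, applied to each piece, (5.2) fails with conditional probability at most $\varepsilon/2$.

For $u\in E$, the open ball of radius $r(u)$ about $u$ lies in $E$. By the symmetry of this ball,

$$\mathbb P_\mu(E)\ge e^{-\|u-\mu\|^2/2}\,\mathbb P(\|N(0,I_d)\|<r(u))\ge\pi_d\,r(u)^d\,e^{-\|u-\mu\|^2/2}.$$

Suppose a piece $P$ contains a point $y$ at which (5.2) holds and (5.3) fails for some $u$. Since $P$ lies in a half-space at distance $\operatorname{dist}(\mu,P)$ from $\mu$,

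$$\mathbb P_\mu(P)\le e^{-\operatorname{dist}(\mu,P)^2/2}\le e^{c_0-\|y-\mu\|^2/2}\le e^{c_0-c_1}r(u)^de^{-\|u-\mu\|^2/2}\le\frac{\varepsilon}{2N}\mathbb P_\mu(E).$$

All such pieces together have conditional probability at most $\varepsilon/2$. This proves the first claim. The second follows because $C^{\rm poly}_{\alpha-\varepsilon}$ has conditional coverage exactly $1-\alpha+\varepsilon$. $\square$

We control the length through

$$\operatorname{rad}(y)=\sup_{\theta'\in C_\varepsilon(y)}|\theta'-\eta^Ty|,$$

taken to be $0$ if $C_\varepsilon(y)$ is empty. Clearly $|C_\varepsilon|\le2\operatorname{rad}(y)$. If an empty interval is undesirable, one may report the convex hull of $C_\varepsilon$ and $\eta^Ty$. This preserves validity and every length bound below.

**Lemma 5.4.** *For all $y\in E$, we have $\operatorname{rad}(y)\le4/\{\alpha\,\delta_\eta(y)\}$.*

*Proof.* Let $x=\eta^Ty$ and $\delta=\delta_\eta(y)$, so that $(x-\delta,x+\delta)\subset T(z)$. For $t\ge1$,

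$$F^{T(z)}_{x+t}(x)\le\frac{\Phi(-t)}{\delta\,\phi(t)}\le\frac1{t\delta}.$$

The same bound holds for $1-F^{T(z)}_{x-t}(x)$. On $C^{\rm poly}_{\alpha-\varepsilon}$ both tail probabilities are at least $\alpha/4$. $\square$

### 5.3. When finite expected length is possible

The following lemma supplies our lower bounds on tails.

**Lemma 5.5.** *Let $a_1,\dots,a_q$ be linearly independent unit vectors, and let $\Lambda=\{y:a_l^T(y-u_0)<0\text{ for all }l\}$. Let $B\subset E\cap\Lambda$ be a measurable set containing all points of $\Lambda$ near $u_0$. For $\omega_l>0$ and $\kappa_l\ge1$, put*

$$\mu_\tau=u_0+\sum_l\omega_l\tau^{\kappa_l}a_l,\qquad\kappa=\sum_l\kappa_l .$$

*Then $\mathbb P_{\mu_\tau}(B)\asymp\tau^{-\kappa}e^{-\|\mu_\tau-u_0\|^2/2}$ as $\tau\to\infty$.*

*Suppose also that $\theta_\tau=\eta^T\mu_\tau$ is a nonconstant affine function of $\tau$, and that $\mathbb P_{\mu_\tau}(B\mid E)\to1$. Then for each $\mu$ there is a $c>0$ such that every valid set satisfies $\mathbb P_\mu(|C|>t\mid E)\ge ct^{-\kappa}$ for all large $t$.*

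*Proof.* On $\Lambda$, the function $\Psi_\tau(y)=(\mu_\tau-u_0)^T(u_0-y)$ is nonnegative and increasing in $\tau$. Under $\mu_\tau$, the density of $y$ given $B$ is

$$p_\tau(y)=Z_\tau^{-1}e^{-\|y-u_0\|^2/2-\Psi_\tau(y)}1_B(y),$$

and $\mathbb P_{\mu_\tau}(B)=(2\pi)^{-d/2}e^{-\|\mu_\tau-u_0\|^2/2}Z_\tau$. Use the $a_l^T(u_0-y)$ as coordinates, together with orthonormal coordinates perpendicular to the $a_l$. For $\tau\ge1$ this gives

$$c\tau^{-\kappa}\le Z_\tau\le\int_\Lambda e^{-\|y-u_0\|^2/4-\Psi_\tau(y)}dy\le A\tau^{-\kappa},$$

which proves the first claim. It also shows that

$$p_\tau\le Ap_t\ \ (t\le\tau\le2t),\qquad p_t\le At^\kappa,\qquad\int e^{\|y-u_0\|^2/4}p_t(y)\,dy\le A .$$

For large $\tau$, a valid set covers $\theta_\tau$ with probability at least $(1-\alpha)/2$ under $p_\tau$. So under $p_t$ it covers each $\theta_\tau$, $\tau\in[t,2t]$, with probability at least $c$.

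Let $S\in[0,t]$ be the measure of $\{\tau\in[t,2t]:\theta_\tau\in C\}$. Under $p_t$ its mean is at least $ct$, so $S\ge ct/2$ with probability at least $c/2$. By the exponential moment bound, the part of this event in which $y$ lies in some fixed ball has probability at least $c/4$. On that ball, $p_t$ is at most $At^\kappa$ times the density of $y$ given $E$ under $\mu$, where $A$ now depends on $\mu$. Finally, $|C|$ is at least a fixed multiple of $S$. $\square$

Call a facet $\{a_l^Ty=b_l\}$ of a piece *exposed* if all of $E$ lies in the half-space $\{a_l^Ty<b_l\}$.

**Theorem 5.6.** *Let $E$ be a finite union of polyhedra as above.*

*(i) If every exposed facet has normal orthogonal to $\eta$, then $\mathbb P_\mu(|C_\varepsilon|>t\mid E)=O(t^{-2})$ for every $\mu$ and $\varepsilon$.*

*(ii) Otherwise, for every $\mu$, every valid set satisfies $\mathbb P_\mu(|C|>t\mid E)\ge c/t$ for all large $t$, with $c$ depending on $\mu$.*

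*Thus a valid set of finite expected length exists if and only if the condition in (i) holds.*

*Proof.* (i) Constants may depend on $\varepsilon$. For each facet with $a_l^T\eta\ne0$, fix a point $u_l\in E$ with $a_l^Tu_l>b_l$. Such a point exists because $E$ is open and the facet is not exposed.

Suppose $\mu'\in\mathcal R(y)$ and $|\eta^T\Delta|>t$, with $t$ large. In Lemma 5.2, some $l$ with $a_l^T\eta\ne0$ has $\nu_l\ge t/(2d)$. Now $a_l^T(u_l-y)\ge c$, while for the other facets of the same piece

$$a_{l'}^T(u_l-y)\ge a_{l'}^Tu_l-b_{l'}\ge-A .$$

Hence (5.3) at $u_l$ gives

$$c\nu_l\le A\sum_{l'\ne l}\nu_{l'}+A(1+\|y\|^2).$$

So either $1+\|y\|^2\ge ct$, or a second coefficient $\nu_{l'}$ is at least $ct$. The first event has exponentially small probability. In the second, two slacks with independent normals are at most $A/t$. By (5.1), this has probability $O(t^{-2})$.

(ii) Let $u_0$ be a relative interior point of an exposed facet whose normal $a_1$ has $a_1^T\eta\neq0$. Apply Lemma 5.5 with $B=E$ and $\mu_\tau=u_0+\tau a_1$. $\square$

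## 6. Post-selection intervals for regression coefficients

We return to the lasso, with the pieces $P_s$ of Lemma 4.1. Put $L=\log(e/\varepsilon)$, so that $c_0,c_1\le AL$. For $y\in P_s$, let $\delta_W(y)$ be the minimum of $1$ and the slacks of the facets of $K_s$. Write $\Delta=\Delta_V+\Delta_W$.

For each $s\in\mathcal S$, fix $v_s\in Q_s$ and $w_s\in K_s$. Moving in a direction of $\bar\Gamma_s$ does not decrease any slack of $P_s$. So (5.3) implies

$$D(u)\le AL\qquad\text{for all }s\in\mathcal S\text{ and }u\in v_s+w_s+\bar\Gamma_s. \tag{6.1}$$

The main step is that an error in $V$ forces a quadratically larger error in $W$.

**Lemma 6.1.** *If $y=v+w\in E$ and $\mu'\in\mathcal R(y)$, then*

$$\|\Delta_V\|^2\le A(L+\|v\|^2+\|\Delta_W\|). \tag{6.2}$$

*Consequently*

$$\operatorname{rad}(y)\le A\min\Big\{\frac1{\delta_\eta(y)},\ \|v\|+\sqrt{L/\delta_W(y)}\Big\}. \tag{6.3}$$

*If $\chi=0$, then also $\operatorname{rad}(y)\le A\sqrt{L/r(y)}$.*

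*Proof.* Let $y\in P_s$, and fix a unit vector $e\in\Gamma_s$. Then $e^Tn_{s,i}\le-c$ for all $i$. By Lemma 5.2, $\Delta_V$ is within $\sqrt{2c_0}$ of a nonnegative combination of the $n_{s,i}$. Therefore $\tau=\max(0,-e^T\Delta_V)$ satisfies

$$c\|\Delta_V\|-A\sqrt L\le\tau\le\|\Delta_V\| .$$

Since $-s\in\mathcal S$ and $-e\in\Gamma_{-s}$, we may apply (6.1) at $u=v_{-s}+w_{-s}-\tau e$. Write $u-y=-\tau e+\xi$, where $\|\xi_V\|\le A(1+\|v\|)$ and $\|\xi_W\|\le A$. Then

$$AL\ge D(u)=\tfrac12\tau^2+(\Delta+\tau e)^T\xi-\tfrac12\|\xi\|^2 .$$

It follows that

$$\|\Delta_V\|^2\le A\{L+\|v\|^2+(1+\|v\|)\|\Delta_V\|+\|\Delta_W\|\}.$$

Absorbing the term that is linear in $\|\Delta_V\|$ gives (6.2). Lemma 5.2 also gives $\|\Delta_W\|\le AL/\delta_W(y)$. Since $|\eta^T\Delta|\le\|\Delta_V\|$, this and Lemma 5.4 prove (6.3).

Now let $\chi=0$, and put $\tau=\eta^T\Delta$. Write $v=\lambda X_MG^{-1}s+X_Mb$, where $b$ has signs $s$. The vector $b+\tau\gamma$ agrees with $b$ outside $J$. Hence $X_M(b+\tau\gamma)\in\bar\Gamma_{s'}$ for some $s'$ that agrees with $s$ outside $J$, and this $s'$ is feasible.

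Apply (6.1) at $u=v_{s'}+w_{s'}+X_M(b+\tau\gamma)$. Here $u-y=\tau\eta+\xi$ with $\|\xi\|\le A$, so

$$AL\ge D(u)\ge\tfrac12\tau^2-A\|\Delta\|-A .$$

By Lemma 5.2, $\|\Delta\|\le AL/r(y)$. Thus $\tau^2\le AL/r(y)$. $\square$

**Theorem 6.2.** *Let $X$ be in general position, and let $0<\varepsilon\le\alpha/2$. The interval $C_\varepsilon$ in (5.4) has the following properties.*

*(i) It is contained in $C^{\rm poly}_{\alpha-\varepsilon}$, and for all $\mu$,*
$$1-\alpha\le\mathbb P_\mu(\theta\in C_\varepsilon\mid\hat M=M)\le1-\alpha+\varepsilon .$$

*(ii) For all $\mu$ and $\varepsilon$,*
$$\mathbb E_\mu[|C_\varepsilon|1_E]\le A\{1+\log\log(e/\varepsilon)+\chi\log(1+\|\mu\|)\}.$$

*(iii) Fix $\mu$ and $\varepsilon$. If $k<d$, then*
$$\mathbb P_\mu(|C_\varepsilon|>t\mid\hat M=M)=O(t^{-(2m+1)}),$$
*which is always $O(t^{-3})$. If $k=d$, this probability is $O(e^{-ct^2})$. In particular, the length always has finite mean and variance.*

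*Proof.* Part (i) is Theorem 5.3.

(ii) Let $G_\mu(t)=\mathbb P_\mu(\operatorname{rad}(y)>t,\ y\in E)$. By (6.3) and (5.1),

$$G_\mu(t)\le A/t,\qquad G_\mu(t)\le AL/t^2+\mathbb P_\mu(\|v\|>t/A).$$

Use the first bound for $1\le t\le t_0$ and the second for $t>t_0$, where $t_0$ is a large multiple of $L+\|\mu\|$. This gives

$$\int_0^\infty G_\mu(t)\,dt\le A\{1+\log(L+\|\mu\|)\}\le A\{1+\log L+\log(1+\|\mu\|)\}.$$

If $\chi=0$, the last claim of Lemma 6.1 gives $G_\mu(t)\le AL/t^2$ for all $\mu$, and we take $t_0=L$ instead.

(iii) Constants may now depend on $\varepsilon$. If $k=d$, then $\delta_W=1$ and the claim follows from (6.3). So let $k<d$, fix $s\in\mathcal S$, and put $\mathcal N=\mathcal N_s^{m-1}$.

No vector of $\mathcal N$ is leading for $s$. By compactness, there is a $g>0$ such that $h(a)-h_s(a)\ge2g\|a\|$ on $\mathcal N$. Let $F$ be a finite $g$-net of $\bigcup_{s'}K_{s'}$, contained in that union. For $a\in\mathcal N$ and $w\in K_s$ we have $\max_{w'\in F}a^T(w'-w)\ge g\|a\|$. The left side is Lipschitz in $a$, so for all $a\in W$,

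$$\max_{w'\in F}a^T(w'-w)\ge g\|a\|-A\operatorname{dist}(a,\mathcal N). \tag{6.4}$$

Suppose that $y\in P_s$, $\operatorname{rad}(y)>t$ and $1+\|v\|\le\sqrt t$, with $t$ large. Some $\mu'\in\mathcal R(y)$ then has $\|\Delta_V\|>t$, and (6.2) gives $\|\Delta_W\|\ge c\|\Delta_V\|^2$. Apply (5.3) at the finitely many points $v_{s'}+w'$ with $w'\in F\cap K_{s'}$. This yields

$$\max_{w'\in F}\Delta_W^T(w'-w)\le A(1+\|v\|)\|\Delta_V\|+A(1+\|v\|)^2\le A\|\Delta_V\|^{3/2}.$$

The right side is $o(\|\Delta_W\|)$ as $t\to\infty$. By (6.4),

$$\operatorname{dist}(\Delta_W,\mathcal N)\ge c\|\Delta_W\|\ge ct^2 .$$

In Lemma 5.2, the sum of the $m-1$ largest terms coming from facets of $K_s$ belongs to $\mathcal N$. So there are at least $m$ such terms with $\nu_l\ge ct^2$, and their slacks are at most $A/t^2$. By Lemma 5.4, some facet of $Q_s$ also has slack at most $A/t$. These $m+1$ normals are linearly independent, so (5.1) bounds the probability by $At^{-2m-1}$. The excluded event $1+\|v\|>\sqrt t$ has exponentially small probability. Summing over $s$ completes the proof. $\square$

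### 6.1. Optimality

Each order in Theorem 6.2 has a matching lower bound, which applies to all confidence sets.

**Theorem 6.3.** *Let $X$ be in general position.*

*(i) If $\chi=1$, then for all large $H$, every valid set satisfies*
$$\sup_{\|\mu\|\le H}\mathbb E_\mu[|C|1_E]\ge c\log H .$$

*(ii) Suppose (2.2) holds, and fix $\mu$. There is a $c>0$ such that, for all small $\varepsilon>0$, every $\varepsilon$-exact set satisfies*
$$\mathbb E_\mu[|C|1_E]\ge c\log\log(1/\varepsilon).$$
*Every set with coverage exactly $1-\alpha$ has infinite expected length.*

*(iii) Suppose $k<d$ and $M$ is untied, and fix $\mu$. There is a $c>0$ such that every valid set satisfies*
$$\mathbb P_\mu(|C|>t\mid E)\ge ct^{-(2m+1)}\qquad\text{for all large }t .$$

*(iv) Every set that is valid conditional on $\{\hat M=M,\hat s=s\}$ has infinite conditional expected length at every $\mu$.*

*Proof.* (i) Choose $s\in\mathcal S$ and $i\in J$ such that changing the sign of $s_i$ gives an infeasible vector. Put

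$$u_0=\lambda X_MG^{-1}s+X_Mb+w_s,\qquad b_i=0,\qquad b_{i'}=Hs_{i'}\ \ (i'\ne i).$$

Let $\mu_\tau=u_0+\tau n_{s,i}$ and $\theta_\tau=\eta^T\mu_\tau$, for $1\le\tau\le\sqrt H$.

For large $H$, the piece $P_s$ contains half of a ball of fixed radius centered at $u_0$. The calculation in Lemma 5.5 therefore holds uniformly in $H$. It shows that $\mathbb P_{\mu_\tau}(P_s)\ge c\tau^{-1}e^{-\tau^2/2}$, and that the density of $y$ given $P_s$ is at most $A\tau$ times the $N(u_0,I)$ density.

Every other feasible sign vector differs from $s$ in some coordinate $i'\ne i$. Its piece is therefore at distance at least $cH$ from $\mu_\tau$, and has probability at most $e^{-cH^2}$. Hence $\mathbb P_{\mu_\tau}(P_s\mid E)\to1$ uniformly in $\tau$. For large $H$, validity gives

$$\frac{1-\alpha}2\le\mathbb P_{\mu_\tau}(\theta_\tau\in C\mid P_s)\le A\tau\,\mathbb P_{u_0}(\theta_\tau\in C,\ y\in E).$$

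Since $\eta^Tn_{s,i}\ne0$, integrating over $\tau$ and using (2.1) gives $\mathbb E_{u_0}[|C|1_E]\ge c\log H$. As $\|u_0\|\le AH$, the claim follows.

(ii) This holds for any union of polyhedra, and is proved in the Appendix.

(iii) Let $a\in\mathcal N_s^m$ be a unit vector that is strictly leading for $s$. By the minimality of $m$, it is a strictly positive combination of the normals of exactly $m$ facets of $K_s$ that have a common point. By Lemma 4.1(b), these normals are linearly independent, and there is a point $w_0\in\bar K_s$ at which exactly these constraints are tight. Note that $a^Tw_0=h_s(a)$.

Take $i\in J$, and let $v_0$ be a relative interior point of the $i$th facet of $Q_s$. Put

$$g=h_s(a)-\max_{s'\ne s}h_{s'}(a)>0,\qquad\mu_\tau=v_0+w_0+\tau n_{s,i}+\tau^2a/g .$$

We apply Lemma 5.5 with $u_0=v_0+w_0$, $B=P_s$ and $\kappa=2m+1$. Its first claim gives

$$\mathbb P_{\mu_\tau}(P_s)\ge c\tau^{-\kappa}\exp\{-\tau^2/2-\tau^4/(2g^2)\}.$$

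On every other piece $a^T(w-w_0)\le-g$, so

$$\mathbb P_{\mu_\tau}(P_{s'})\le\exp\{-(\tau^2/g+g)^2/2\}\le\exp\{-\tau^2-\tau^4/(2g^2)\}.$$

Thus $\mathbb P_{\mu_\tau}(P_s\mid E)\to1$. Since $a\perp\eta$, the target $\eta^T\mu_\tau$ is affine in $\tau$ with slope $\eta^Tn_{s,i}\ne0$. The second claim of the lemma now applies.

(iv) Every facet of the single polyhedron $P_s$ is exposed, and $J$ is nonempty. Apply Theorem 5.6(ii). $\square$

Combining Theorem 6.2 with parts (i) and (ii) gives the minimax order.

**Corollary 6.4.** *Under (2.2), uniformly over small $\varepsilon>0$ and large $H$,*

$$\inf_{C\ \varepsilon\text{-exact}}\ \sup_{\|\mu\|\le H}\mathbb E_\mu[|C|1_E]\ \asymp\ \log\log(1/\varepsilon)+\chi\log H .$$

It remains to see when the hypotheses of the lower bounds hold.

**Proposition 6.5.** *(a) For Lebesgue-almost every $X$, each selectable model with $0<k<d$ is untied and satisfies (2.2) for every coefficient $\beta_j^M$.*

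*(b) If $d=p$, then $\chi=0$. If also $k<d$, then $m=1$, and $M$ is untied whenever some $\rho_l$ has no zero entry.*

*(c) If $d<p$ and the columns of $X$ have equal norms, then $\chi=1$ for some model and coefficient.*

*Proof.* (a) Hold $X_M$ and the $\tilde X_l$ fixed, and regard $\rho=(\rho_l)_{l\notin M}$ as the variable. Given $s$ and a nonzero $\zeta\in W$, move along the line

$$\rho_l\mapsto\rho_l-\tau(\tilde X_l^T\zeta/\lambda)\,s .$$

This translates each $K_{s'}$ by $\tau(s^Ts')\zeta$. It changes neither feasibility nor the face structure.

Fix linearly independent vectors $a_1,\dots,a_q$ among the $\pm\tilde X_l$, and choose $\zeta$ with $a_l^T\zeta=1$ for all $l$. Consider the values of $\rho$ for which $s$ is feasible and the $a_l$ are outward normals of facets of $K_s$ with a common point. For these, define

$$\Theta(\rho)=\max_{a\in\operatorname{conv}(a_1,\dots,a_q)}\ \min_{s'\in\mathcal S\setminus\{s\}}\{h_s(a)-h_{s'}(a)\}.$$

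Along the line, each difference increases at rate $k-s^Ts'\ge2$. So $\Theta$ vanishes at most once on the line. Its zero set is semialgebraic, and is null by Fubini's theorem. There are finitely many choices of $s$ and the $a_l$, so for almost every $X$ none of these functions vanishes. A leading vector in the cone of the $a_l$ gives $\Theta\ge0$, hence $\Theta>0$, hence a strictly leading vector in the same cone. Thus $M$ is untied.

The same translation moves $K_s$ and $K_{-s}$ in opposite directions. So for almost every $X$ we have $K_s\ne K_{-s}$ for all feasible $s$. For almost every $X$, the vector $\gamma=G^{-1}e_j$ also has no zero entry. Let $s$ be its sign vector.

For large $\tau$, the point $v+\tau\eta$ lies in $Q_s$ and in no other $Q_{s'}$. For large $-\tau$, it lies only in $Q_{-s}$. If $s\notin\mathcal S$, every truncation set is therefore bounded. If $s\in\mathcal S$, then $K_s\setminus K_{-s}$ has positive measure, because these are distinct open convex sets of equal volume. For $w$ in this difference, the truncation set is nonempty and bounded below. In both cases (2.2) holds.

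(b) The $\tilde X_l$ form a basis of $W$, so every $K_s$ is a nonempty parallelepiped. Hence all signs are feasible. Each $\tilde X_l$ is a facet normal of every $K_s$, which gives $m=1$. Moreover $h_s(\tilde X_l)=\lambda(1-\rho_l^Ts)$ has a unique maximizer when $\rho_l$ has no zero entry.

(c) Take a vertex of $\{\varrho\in\mathbb R^d:\|X^T\varrho\|_\infty\le\lambda\}$. By the argument for Lemma 4.1(b), exactly $d$ constraints are tight there. They define a model $M$ of size $d$ with a feasible sign vector.

Suppose all $2^d$ sign vectors were feasible, and take $l\notin M$. Then $|X_l^T\varrho|<\lambda$ at every vertex of $\{\|X_M^T\varrho\|_\infty\le\lambda\}$, and hence throughout this parallelepiped. But equal norms imply that it contains $\varrho=\lambda X_l/\|X_l\|^2$, a contradiction.

So some feasible sign vector becomes infeasible when one coordinate $j$ is changed. For the target $\beta_j^M$ we have $\gamma_j=(G^{-1})_{jj}>0$, so $j\in J$ and $\chi=1$. $\square$

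For columns of equal norm, therefore, the expected total length of the reported intervals can be bounded uniformly in $\mu$ if and only if $X$ has full column rank.

## 7. Examples

Let $X_1=(1,0)^T$, $X_2=(1/2,\sqrt3/2)^T$, $\lambda=1$ and $M=\{1\}$. The selection event consists of two offset half-strips:

$$E=\big[(1,\infty)\times(-\sqrt3,\,1/\sqrt3)\big]\ \cup\ \big[(-\infty,-1)\times(-1/\sqrt3,\,\sqrt3)\big].$$

For $-\sqrt3<y_2<-1/\sqrt3$ the truncation set is $(1,\infty)$. The length of the polyhedral interval diverges along this whole segment of the boundary, and its mean is infinite. (The arXiv version of Kivaranovic and Leeb (2021) has a corollary asserting finite expected length for one-variable models. The example shows that this needs an extra hypothesis. We do not use that corollary.)

By (6.3), the length of $C_\varepsilon$ can diverge only at the four corners. Here $\chi=0$, $m=1$ and $M$ is untied. So $\mathbb E_\mu[|C_\varepsilon|1_E]$ is bounded in $\mu$, and the length has finite variance. No valid set has a length with finite third moment.

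Larger exponents occur when $p>n$. Take $n=3$ and $X_1=(1,0,0)^T$. For $l=2,3,4$, let $X_l$ have first coordinate $0.9$, followed by one of three planar unit vectors at mutual angles of $120^\circ$. For $M=\{1\}$, the sets $K_{+1}$ and $K_{-1}$ are opposite triangles that form a six-pointed star. Their vertices lie on the boundary of the convex hull, but their edges do not. Hence $m=2$, the model is untied, and the optimal tail is $t^{-5}$.

## 8. Extensions

### 8.1. Avoiding the enumeration of signs

There may be $2^k$ feasible sign vectors, but the proof of Theorem 6.2 works for any nonempty set $\mathcal S$ of feasible signs with $\mathcal S=-\mathcal S$. We may therefore condition on $\hat s$ up to a global change of sign, and build (5.4) from the two pieces $P_{\hat s}$ and $P_{-\hat s}$.

Averaging over these pairs shows that the result is $\varepsilon$-exact given $\hat M=M$. It satisfies Theorem 6.2(ii) with $\chi=1$, and its tail is $O(t^{-3})$. Both $D$ and $D+d\log r$ are concave on each piece. So three concave maximizations suffice to test whether $\mu'\in\mathcal R(y)$, or to produce a violated linear constraint.

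Compare this with Theorem 6.3(iv). Conditioning on all the signs makes finite expected length impossible, and releasing a single bit makes it possible.

### 8.2. Unknown variance

Suppose $n>d$ and $\mu$ lies in the column space of $X$. Let $\bar\sigma$ be the usual $1-\varepsilon$ upper confidence bound based on the residual sum of squares. It is independent of the projection of $y$ onto that space.

In the original units, the right sides of (5.2) and (5.3) are

$$\sigma^2c_0\qquad\text{and}\qquad\sigma^2\{c_1+d\log\max(1,\sigma/\min_l\delta_l(u))\}.$$

Both increase with $\sigma$. Substituting $\bar\sigma$ therefore gives a region with conditional coverage at least $1-2\varepsilon$. The proof of Lemma 6.1 goes through with $L(1+\bar\sigma)^3$ in place of $L$, and with constants depending on $\sigma$. The projection of the region onto $\eta$ thus has length at most

$$A\{\|v\|+L^{1/2}(1+\bar\sigma)^{3/2}\delta_W^{-1/2}\},$$

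which has finite mean by (5.1). Taking $\varepsilon=\alpha/2$ gives a valid interval of finite expected length.

### 8.3. Other selection rules

Suppose a selection event is a finite union of polyhedra and is invariant under multiplication of $y$ by any nonzero scalar. It then lies in no half-space, so it has no exposed facets, and Theorem 5.6(i) applies to every $\eta$. This covers the set of variables chosen by a fixed number of steps of forward stepwise regression or orthogonal matching pursuit. It also covers screening for a fixed number of largest absolute correlations.

## 9. Conclusion

Conditioning on the lasso model is compatible with finite expected length. Infinite length comes from insisting on exact coverage, or from conditioning on the signs as well. Allowing the coverage to exceed its nominal level by $\varepsilon$ reduces the expected length from infinity to order $\log\log(1/\varepsilon)$, and this order cannot be improved.

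Two questions remain open. Our constants depend on the design and have not been optimized, so the results do not quantify the gain at a given sample size. For tied designs, we prove the upper bound $t^{-(2m+1)}$ but do not determine the optimal tail. It can be lighter: for an orthogonal design the polyhedral interval already has bounded length.

## Appendix: The price of nearly exact coverage

We prove Theorem 6.3(ii), allowing $\varepsilon\ge0$. Constants may depend on $\mu$. If $d=1$, then (2.2) gives an exposed facet and Theorem 5.6(ii) applies. So let $d'=d-1\ge1$, and identify $\eta^\perp$ with $\mathbb R^{d'}$.

Replacing $\eta$ by $-\eta$ if necessary, assume that the truncation sets in (2.2) are bounded above. Outside finitely many hyperplanes, $T(z)$ is locally a union of a fixed number of intervals whose endpoints are affine in $z$ or infinite. Hence there are a closed cube $\mathcal B$ and a $g>0$ such that, on $\mathcal B$, the function $b(z)=\sup T(z)$ is affine and $(b(z)-g,b(z))\subset T(z)$.

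Fix a large $\theta$. Let $\pi(x,z)$ be the probability that $\theta\in C$ when $y=z+x\eta$, and put

$$f(z)=\int_{T(z)}\phi(x-\theta)\,dx,\qquad f_C(z)=\int_{T(z)}\pi(x,z)\phi(x-\theta)\,dx,\qquad U=f_C-(1-\alpha)f .$$

Then $|U|\le1$. Applying $\varepsilon$-exactness to all means with $\eta$-coordinate $\theta$ gives

$$\|U*\phi_{d'}\|_\infty\le\varepsilon, \tag{A.1}$$

where $\phi_{d'}$ is the standard normal density on $\mathbb R^{d'}$. Uniformly on $\mathcal B$, for large $\theta$,

$$f(z)\asymp\phi(\theta-b(z))/\theta,\qquad f(z)\ge e^{-\theta^2}. \tag{A.2}$$

We first replace $\phi_{d'}$ in (A.1) by a much narrower kernel. Let $q=\lceil\theta^5\rceil$, and let $\psi_1$ be the probability density proportional to $(\sin x/x)^{2q}$. Its Fourier transform is supported in $[-2q,2q]$.

Bernstein's inequality states that $\|F'\|_1\le B\|F\|_1$ for integrable $F$ with Fourier transform supported in $[-B,B]$ [Boas (1954), Chapter 11]. Hence

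$$\omega=\sum_{j\ge0}\frac{(-1/2)^j}{j!}\,\psi_1^{(2j)}\qquad\text{satisfies}\qquad\|\omega\|_1\le e^{2q^2}.$$

Taking Fourier transforms shows that $\omega*\phi=\psi_1$. For the product density $\psi(z)=\prod_i\psi_1(z_i)$, (A.1) therefore gives

$$\|U*\psi\|_\infty\le\varepsilon e^{2d'q^2}\le e^{-\theta^3/4}, \tag{A.3}$$

provided that $\theta\le\theta_1:=c\{\log(1/\varepsilon)\}^{1/10}$. If $\varepsilon=0$, take $\theta_1=\infty$.

For $|x|\ge1/\theta$ we have $|\sin x/x|\le e^{-1/(6\theta^2)}$. Also $\int(\sin x/x)^2dx=\pi$ and $\int(\sin x/x)^{2q}dx\ge c/\sqrt q$. So, for large $\theta$, the mass of $\psi$ outside $\{\|z\|_\infty\le1/\theta\}$ is at most

$$A\sqrt q\,e^{-(q-1)/(3\theta^2)}\le e^{-\theta^3/4}.$$

Take $z_0$ in the cube concentric with $\mathcal B$ and of half its side. Let $\mathcal B_0=\{z:\|z-z_0\|_\infty\le1/\theta\}$, which lies in $\mathcal B$. By (A.3) and the last display,

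$$\int_{\mathcal B_0}f_C(z)\psi(z_0-z)\,dz\ge(1-\alpha)\int_{\mathcal B_0}f(z)\psi(z_0-z)\,dz-2e^{-\theta^3/4}.$$

Since $b$ is affine, (A.2) shows that $f(z)\asymp f(z_0)$ on $\mathcal B_0$. It also shows that the error term is $o(f(z_0))$. Thus

$$\int_{\mathcal B}\frac{f_C(z)}{f(z)}\,\psi(z_0-z)\,dz\ge c .$$

Integrating over $z_0$ gives

$$\int_{\mathcal B}\frac{f_C(z)}{f(z)}\,dz\ge c. \tag{A.4}$$

Finally, for $z\in\mathcal B$ and $x\le b(z)$, (A.2) implies

$$\phi(x-\theta)/f(z)\le A\theta\,e^{-\theta(b(z)-x)/2}.$$

The range $x<b(z)-1$ therefore contributes at most $Ae^{-\theta/2}$ to (A.4). The remaining values of $(x,z)$ lie in a fixed bounded set, on which the $N(\mu,I)$ density is bounded below. Hence there is a constant $\theta_0$, independent of $\varepsilon$ and $C$, such that

$$\mathbb P_\mu(\theta\in C,\ y\in E)\ge c/\theta\qquad\text{for }\theta_0\le\theta\le\theta_1 .$$

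By (2.1), $\mathbb E_\mu[|C|1_E]\ge c\log(\theta_1/\theta_0)$. This is at least a constant multiple of $\log\log(1/\varepsilon)$ for small $\varepsilon>0$, and it is infinite for $\varepsilon=0$. $\square$
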